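\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\BAA}{BAA}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\numberwithin{equation}{section}

\title{On the relations among the relations in the Steinberg module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

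\begin{abstract}
Br\"uck--Miller--Patzt--Sroka--Wilson found a length-two partial resolution of
the Steinberg module $\St_n(\Q)$ and deduced that
$H^{\binom n2-2}(\SL_n(\Z);\Q)=0$ for $n\geq 3$. Their proof rests on a long,
computer-assisted connectivity argument. We give a short elementary proof that
their sequence is exact, over $\Z$ and in every rank. The same induction
reproves the theorems of Ash--Rudolph and Bykovski\u\i\ on generators and
relations for $\St_n(\Q)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Steinberg module and duality}

The cohomology of $\SL_n(\Z)$ in high degrees is controlled by one
representation. Let $V$ be a \emph{lattice}, that is, a free abelian group of
finite rank $n\geq 1$, and put $V_\Q=V\otimes\Q$. Flags of proper nonzero
subspaces of $V_\Q$ are the simplices of the \emph{Tits building} $\cT(V)$, and
the \emph{Steinberg module} is $\St(V)=\widetilde H_{n-2}(\cT(V);\Z)$. For $n=1$
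the building is empty and $\St(V)=\Z$. We write $\St_n(\Q)$ for $\St(\Z^n)$. The
duality theorem of Borel--Serre \cite{BoSe} gives
\begin{equation}\label{eq:duality}
H^{\binom n2-i}(\SL_n(\Z);\Q)\cong H_i(\SL_n(\Z);\St_n(\Q)\otimes\Q).
\end{equation}
For small $i$, the right side can be studied using the first few terms of a
resolution of $\St_n(\Q)$.

\subsection{A partial resolution of the Steinberg module}\label{sec:resolution}

For $d=0,1,2$, let $\cM_d(V)$ be the abelian group generated by symbols
$[v_1,\dots,v_{n+d}]$, subject to the rules that permuting the entries
multiplies a symbol by the sign of the permutation and that negating an entry
has no effect. Up to order and signs, the entries must consist of a basis
$e_1,\dots,e_n$ of $V$ and the following $d$ further vectors.

\smallskip
\noindent\textbf{Generators ($d=0$):} none.

\noindent\textbf{Relations ($d=1$):} either $e_1-e_2$ or $e_1+e_2+e_3$.

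\noindent\textbf{Relations among the relations ($d=2$):} either the pair
$e_1-e_2,\ e_1-e_3$ or the pair $e_1-e_2,\ e_3-e_4$.
\smallskip

\noindent Since basis vectors may be negated, any other choice of signs in this
list defines the same groups. Set
\begin{equation}\label{eq:boundary}
\partial[v_1,\dots,v_k]=\sum_i(-1)^{i-1}[v_1,\dots,\widehat{v_i},\dots,v_k],
\end{equation}
where terms whose entries do not span are omitted. Let
$\epsilon\colon\cM_0(V)\to\St(V)$ send a basis to its apartment class; a formula
is given in Section~\ref{sec:residues}. Our aim is a short proof of the following
theorem of Br\"uck--Miller--Patzt--Sroka--Wilson \cite[Theorem A]{BMPSW}.

\begin{atheorem}\label{thmA}
For every lattice $V$, there is an exact sequence
\[
\cM_2(V)\xrightarrow{\ \partial\ }\cM_1(V)\xrightarrow{\ \partial\ }\cM_0(V)
\xrightarrow{\ \epsilon\ }\St(V)\longrightarrow 0.
\]
\end{atheorem}

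In \cite{BMPSW} the first map is $-\partial$, which does not affect exactness.
Ash--Rudolph \cite{AR} proved that $\epsilon$ is onto. Its kernel was determined
by Bykovski\u\i\ \cite{Byk}, and again by Church--Putman \cite{CP}. We assume
none of these results.

\subsection{Application to the cohomology of $\SL_n(\Z)$}

Combining Theorem~\ref{thmA} with \eqref{eq:duality} recovers
\cite[Theorem B]{BMPSW}.

\begin{atheorem}\label{thmB}
The group $H^{\binom n2-2}(\SL_n(\Z);\Q)$ is zero whenever $n\geq 3$.
\end{atheorem}

Church--Farb--Putman \cite{CFP} conjectured that the groups \eqref{eq:duality}
vanish for $n\geq i+2$. The cases $i=0$ and $i=1$ are theorems of Lee--Szczarba
\cite{LS} and Church--Putman \cite{CP}. Deng \cite{Deng} has recently announced a
proof for all $i$ using automorphic forms. That argument concerns rational
cohomology and does not give the integral statement in Theorem~\ref{thmA}, which
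is used for instance by Miller--Patzt--Putman \cite[Section 31]{MPP}.

\subsection{Proof structure and outline}

In \cite{BMPSW}, Theorem~\ref{thmA} is deduced from the $n$-connectivity of a
simplicial complex $\BAA_n$. The hard step is to retract the link of a vertex $w$
onto the part where last coordinates are smaller than that of $w$. Each vector is
reduced modulo $w$ separately, so carries break the additive relations. Repairing
them compatibly on all faces takes a series of subdivisions and a computer
calculation on $48$ complexes.

We neither use nor reprove that connectivity theorem. Instead we filter the chain
complex $\cM(V)$ by the largest entry $w$ of a symbol and compare each graded
piece with $\cM(V/w)$. This needs only two things. Every symbol of $V/w$ must have
a lift with entries smaller than $w$, and in degrees $0$ and $1$ any two such
lifts must be suitably homologous. Lifts in degree $2$ are never compared, and
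they need not be chosen compatibly. To construct a lift, we lift a basis and
extend linearly, so no carries occur.

Measuring vectors by one coordinate and reducing them by division with remainder
is the method of Maazen \cite{Maazen}, developed in \cite{CP,BMPSW}. The linear
lift is the familiar device from graph theory that turns a tension modulo $R$
into an integer tension with values in $(-R,R)$; compare Tutte \cite{Tutte}. The
comparison map is the contraction map known from Orlik--Solomon algebras
\cite[Section 3.1]{OT}; see Xu \cite{Xu} for the relation between those algebras
and Steinberg modules. Lemma~\ref{lem:ST} is Quillen's proof of the
Solomon--Tits theorem \cite{Quillen}, and the passage from Theorem~\ref{thmA} to
Theorem~\ref{thmB} follows \cite{BMPSW}.

Section~\ref{sec:definitions} sets up the comparison maps,
Section~\ref{sec:lifts} studies lifts, and Section~\ref{sec:proofs} contains the
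proofs of the two theorems.

\section{Definitions}\label{sec:definitions}

Throughout, $V$ is a lattice of rank $n$. We denote a primitive vector $w$ and the
line through it by the same letter, and we write $V/w$ for $V/\Z w$.

\subsection{Definition of configurations and of the complex $\cM(V)$}

We first describe the entries of a symbol without singling out a basis.

\begin{definition}\label{def:configuration}
A \emph{configuration} in $V$ is a tuple of vectors generating $V$ such that,
after some of them are negated, the group of linear relations among them is
generated by the \emph{defining relations} in one row of the following table.
\begin{center}
\begin{tabular}{lcl}
type & degree & defining relations\\ \hline
standard & $0$ & none\\
$2$-additive & $1$ & $a+b+c=0$\\
$3$-additive & $1$ & $a+b+c+d=0$\\
double-triple & $2$ & $a+b+t=0,\quad c+d+t=0$\\
double-double & $2$ & $a+b+c=0,\quad a'+b'+c'=0$
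\end{tabular}
\end{center}
Different letters stand for different entries. There may be further entries that
occur in no relation, and we call these \emph{free}.
\end{definition}

The names of the types are taken from \cite{BMPSW}. Solving each relation for its
first letter shows that the configurations of a given degree are exactly the
tuples listed in Section~\ref{sec:resolution}. In particular, the entries of a
configuration are primitive and lie on distinct lines.

\begin{lemma}\label{lem:minors}
Let $w$ be an entry of a configuration $\sigma$ in $V$.
\begin{enumerate}
\item If $w$ is free, then $\sigma\setminus w$ does not span $V_\Q$. Otherwise
$\sigma\setminus w$ is a configuration in $V$. If $\sigma$ is double-triple, then
$\sigma\setminus w$ is $3$-additive for $w=t$ and $2$-additive for
$w\in\{a,b,c,d\}$.
\item Let $n\geq2$. If $w$ occurs in a three-term defining relation, then two
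entries of $\sigma\setminus w$ have the same image in $V/w$ up to sign. Otherwise
the image of $\sigma\setminus w$ is a configuration in $V/w$ of the same degree
as $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\sigma$ and its defining relations as a presentation of $V$. A free entry
splits off a summand $\Z$, and any other entry can be eliminated using a relation
in which it occurs. This gives (1). Setting $w=0$ gives a presentation of $V/w$. A
three-term relation involving $w$ becomes a two-term relation, a four-term
relation involving $w$ becomes a three-term relation, and the other relations do
not change. This gives (2).
\end{proof}

Take the exterior algebra on the free abelian group whose basis is the set of
lines in $V_\Q$. For nonzero vectors $v_i$, write $[v_1,\dots,v_k]$ for the product
of their lines. Formula \eqref{eq:boundary} defines a differential on this
algebra. Let $C(V)$ be the quotient by the subcomplex spanned by the products
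whose entries do not span $V_\Q$, with $[v_1,\dots,v_k]$ in degree $k-n$. By
Lemma~\ref{lem:minors}(1), the configurations span a subcomplex of $C(V)$. This is
the complex
\[
\cM(V)=\bigl(\cM_2(V)\to\cM_1(V)\to\cM_0(V)\bigr)
\]
of the introduction. It has one basis element for each configuration up to order
and signs. The same lemma shows that it makes no difference whether ``span'' after
\eqref{eq:boundary} is read over $\Z$ or over $\Q$.

\subsection{Definition of $\pi_w$ and $\rho_w$}\label{sec:residues}

Let $n\geq2$, let $w$ be a line, and write $\bar v$ for the image of $v$ in $V/w$.
Define $\pi_w\colon C(V)\to C(V/w)$ to be zero on products not involving $w$, and
put
\[
\pi_w[v_1,\dots,v_k,w]=[\bar v_1,\dots,\bar v_k]
\]
when no $v_i$ lies on $w$. By \eqref{eq:boundary} this is a chain map, and by
Lemma~\ref{lem:minors}(2) it restricts to a chain map
$\pi_w\colon\cM(V)\to\cM(V/w)$.

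As $\cT(V)$ has dimension $n-2$, the elements of $\St(V)$ are linear combinations
of complete flags $(W_2\supset\dots\supset W_n)$, where $W_n$ is a line. The
apartment class of a basis is
\[
\epsilon[v_1,\dots,v_n]=\sum_{g\in\Sym(n)}\sgn(g)\,
(W_2^g\supset\dots\supset W_n^g),\qquad
W_i^g=\Q v_{g(i)}+\dots+\Q v_{g(n)}.
\]
Let $\rho_w$ send a complete flag to $(W_2/w\supset\dots\supset W_{n-1}/w)$ if
$W_n=w$, and to zero otherwise. If $v_n=w$, then $\rho_w$ retains exactly the
terms of the above sum with $g(n)=n$. If no $v_i$ lies on $w$, it retains none.
Hence
\begin{equation}\label{eq:commute}
\rho_w\circ\epsilon=\epsilon\circ\pi_w\quad\text{on }\cM_0(V).
\end{equation}

\begin{lemma}\label{lem:ST}
Let $n\geq2$ and let $F\colon V\to\Z$ be a nonzero homomorphism. The maps $\rho_w$,
for lines $w$ with $F(w)\neq0$, give an isomorphism
$\rho\colon\St(V)\to\bigoplus_{F(w)\neq0}\St(V/w)$.
\end{lemma}

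\begin{proof}
Let $H=(\ker F)_\Q$, and let $\cT'\subseteq\cT(V)$ be the full subcomplex on the
subspaces $W$ with $W\cap H\neq0$. The inclusions $W\supseteq W\cap H\subseteq H$
contract $\cT'$. The remaining vertices are the lines $w$ with $F(w)\neq0$. No two
of them are adjacent, and the link of $w$ is $\cT(V/w)$. Therefore
\[
\widetilde H_{n-2}(\cT(V))\cong H_{n-2}(\cT(V),\cT')\cong
\bigoplus_{F(w)\neq0}\widetilde H_{n-3}(\cT(V/w)),
\]
and on cycles this composite is $\rho$.
\end{proof}

\section{Constructing and comparing lifts}\label{sec:lifts}

This section contains the main step of the proof, Proposition~\ref{prop:main}.

\begin{convention}\label{conv}
Let $n\geq2$ and fix a nonzero homomorphism $F\colon V\to\Z$. The \emph{height} of
a primitive vector $v$, or of its line, is $|F(v)|$. Enumerate the lines of each
height in any way, and let $\prec$ be the resulting well-ordering of all lines in
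which smaller heights come first.
\end{convention}

For the rest of the section, fix a primitive vector $w$ with $R=F(w)>0$. Call a
primitive vector $v$ \emph{low} if $v\prec w$. For primitive $v$ we then have
\begin{equation}\label{eq:low}
|F(v)|<R\quad\Longrightarrow\quad v\text{ is low}
\quad\Longrightarrow\quad|F(v)|\leq R.
\end{equation}

The configurations with all entries $\preceq w$ span a subcomplex of $\cM(V)$. Let
$G^w$ be its quotient by the subcomplex spanned by those with all entries
$\prec w$. Its generators are the symbols
\[
\langle v_1,\dots,v_k\rangle:=[v_1,\dots,v_k,w]
\]
of configurations in which every $v_i$ is low, and its differential is the
alternating sum of the deletions of the $v_i$. The map $\pi_w$ induces a chain map
$G^w\to\cM(V/w)$. Denote its kernel by $K$.

\begin{proposition}\label{prop:main}
The map $G^w\to\cM(V/w)$ is surjective, and $H_0(K)=H_1(K)=0$.
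\end{proposition}

Let $u\in V/w$ be primitive. All its preimages in $V$ are primitive, and we write
$I(u)$ for the set of low ones. By \eqref{eq:low}, this set is finite and nonempty.
A preimage lying strictly between two low preimages has height less than $R$, so it
is low as well. Thus $I(u)$ is an \emph{interval} $\{x,x+w,\dots,x+jw\}$.

\begin{definition}
A \emph{lift} of a configuration $u=(u_1,\dots,u_k)$ in $V/w$ is a tuple
$v\in I(u_1)\times\dots\times I(u_k)$ such that $(v_1,\dots,v_k,w)$ is a
configuration in $V$. A generator $\langle v_1,\dots,v_k\rangle$ of $G^w$ is
\emph{degenerate} if $\bar v_i=\pm\bar v_j$ for some $i\neq j$. Let $D\subseteq K_1$
be the span of the degenerate generators of degree $1$.
\end{definition}

By Lemma~\ref{lem:minors}(2), a generator of $G^w$ is either degenerate and maps to
zero, or is given by a lift and maps to a basis element up to sign. Consequently,
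\begin{equation}\label{eq:kernel}
\begin{gathered}
\text{$K$ is spanned by the degenerate generators and the differences}\\
\text{$\langle v\rangle-\langle v'\rangle$, where $v$ and $v'$ are lifts of the
same configuration.}
\end{gathered}
\end{equation}

\subsection{Existence of lifts}

\begin{lemma}\label{lem:exist}
Every configuration $u$ in $V/w$ has a lift whose entries satisfy the same linear
relations as those of $u$.
\end{lemma}

\begin{proof}
A $3$-additive configuration becomes double-triple when $a+b$ is adjoined. So, by
the list in Section~\ref{sec:resolution}, there is in every case a basis
$e_1,\dots,e_{n-1}$ of $V/w$ such that each entry of $u$ has the form $\pm e_i$ or
$e_i-e_j$. Choose preimages $\tilde e_i\in V$ with $0\leq F(\tilde e_i)<R$, and let
$v$ be the image of $u$ under the linear section $e_i\mapsto\tilde e_i$. The
vectors $\pm\tilde e_i$ and $\tilde e_i-\tilde e_j$ have height less than $R$, so
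the entries of $v$ are low. Since $V$ is the direct sum of $\Z w$ and the image of
the section, $(v,w)$ is a configuration in which $w$ is free.
\end{proof}

\subsection{Comparing lifts of standard configurations}

\begin{lemma}\label{lem:standard}
We have $\partial D=K_0$, and every cycle in $D$ belongs to $\partial K_2$.
\end{lemma}

\begin{proof}
Let $u=(u_1,\dots,u_{n-1})$ be a basis of $V/w$. View each $I(u_i)$ as a path with
edges $(x,x+w)$, and let $P(u)$ be the product of these paths. This is a
contractible cubical complex. To a cell $c_1\times\dots\times c_{n-1}$ of dimension
$d\leq2$, assign the element $\langle c_1,\dots,c_{n-1}\rangle\in G^w_d$, in which
an edge is entered as its two endpoints. The underlying configuration in $V$ is
standard for $d=0$, is $2$-additive for $d=1$, and is double-triple with $t=w$ for
$d=2$. Deleting an entry $c_i$ that is a vertex gives zero. The assignment
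therefore commutes with boundaries, once it is multiplied by $(-1)^{i-1}$ for each
$i$ such that $c_i$ is an edge.

Now let $u$ run through the bases of $V/w$ up to order and signs. The vertices of
the $P(u)$ give a basis of $G^w_0$, and $K_0$ consists of the $0$-chains whose
coefficients sum to zero on each $P(u)$. By Lemma~\ref{lem:minors}(2), a degenerate
generator of degree $1$ is $2$-additive with $w$ in its relation, so the edges give
a basis of $D$. The squares give degenerate generators, which lie in $K_2$. The two
claims thus follow from $\widetilde H_0(P(u))=0$ and $H_1(P(u))=0$.
\end{proof}

\subsection{Comparing lifts of $2$-additive configurations}

For lifts $v,v'$ of a configuration of degree $1$, write $v\sim v'$ if
$\langle v\rangle-\langle v'\rangle\in D+\partial K_2$. This is an equivalence
relation.

\begin{lemma}\label{lem:two}
Any two lifts of a $2$-additive configuration are equivalent.
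\end{lemma}

\begin{proof}
We may take the configuration to be $(u_1,\dots,u_n)$ with $u_1+u_2+u_3=0$. For
$v\in\prod_iI(u_i)$, define $s(v)\in\Z$ by $v_1+v_2+v_3=s(v)w$. As
$v_2,\dots,v_n,w$ is a basis of $V$, the tuple $v$ is a lift if and only if
$|s(v)|\leq1$.

Say that two lifts $v,v'$ are \emph{adjacent} if they differ in a single entry,
with $v_i'=v_i\pm w$, and at least one of $s(v),s(v')$ is zero. Adjacent lifts are
equivalent. Indeed, suppose that $s(v)=0$. The relations among
$v_1,\dots,v_n,v_i',w$ are generated by
\[
v_1+v_2+v_3=0\qquad\text{and}\qquad v_i'=v_i\pm w,
\]
so these vectors form a double-triple configuration if $i\leq3$ and a
double-double configuration if $i>3$. The generator
$\langle v_1,\dots,v_i,v_i',\dots,v_n\rangle$ is degenerate and hence lies in
$K_2$. Its boundary is $\pm(\langle v\rangle-\langle v'\rangle)$ plus terms
containing both $v_i$ and $v_i'$, and those terms lie in $D$.

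By Lemma~\ref{lem:exist}, there is a lift $v^0$ with $s(v^0)=0$. Let $v\neq v^0$ be
another lift. If $s(v)=0$, move any entry with $v_i\neq v_i^0$ one step towards
$v_i^0$ in the interval $I(u_i)$. This changes $s$ by at most one. If $s(v)=\pm1$,
then $v_i-v_i^0$ is a positive multiple of $s(v)w$ for some $i\leq3$, and moving
that entry one step towards $v_i^0$ makes $s$ zero. In both cases we obtain a lift
that is adjacent to $v$ and one step closer to $v^0$. By induction, $v\sim v^0$.
\end{proof}

\subsection{Comparing lifts of $3$-additive configurations}

\begin{lemma}\label{lem:three}
Any two lifts of a $3$-additive configuration are equivalent.
\end{lemma}

\begin{proof}
We may take the configuration to be $u=(u_1,\dots,u_n)$ with
$u_1+u_2+u_3+u_4=0$. For $v\in\prod_iI(u_i)$, the vectors $v_2,\dots,v_n,w$ form a
basis of $V$ and $v_1+v_2+v_3+v_4$ is a multiple of $w$. The relation of a
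configuration of degree $1$ has at most four terms, so $v$ is a lift if and only if
$v_1+v_2+v_3+v_4=0$. Define the three \emph{diagonals} of a lift $v$ to be the
primitive vectors $d_j=v_j+v_4$ for $j=1,2,3$.

Suppose that two lifts $v,v'$ have low diagonals $d_j,d_j'$ with the same index
$j$. Then $(d_j,v)$ and $(d_j',v')$ are lifts of the same double-triple
configuration $(u_j+u_4,u)$, so $\langle d_j,v\rangle-\langle d_j',v'\rangle\in K_2$.
By Lemma~\ref{lem:minors}(1), the boundary of this element is
$\langle v\rangle-\langle v'\rangle$ plus four differences, each between two lifts
of one $2$-additive configuration. Lemma~\ref{lem:two} now gives $v\sim v'$.

It remains to find low diagonals. For any lift $v$ we have $d_1+d_2+d_3=2v_4$, and
$d_i-d_j-d_k=2v_i$ whenever $\{i,j,k\}=\{1,2,3\}$. The eight sums
$\pm d_1\pm d_2\pm d_3$ are therefore the vectors $\pm2v_1,\dots,\pm2v_4$, and so
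\[
|F(d_1)|+|F(d_2)|+|F(d_3)|=2\max_{i\leq4}|F(v_i)|\leq2R.
\]
A diagonal that is not low has height at least $R$. Hence every lift has at least
one low diagonal.

If every lift has at least two low diagonals, then any two lifts have low diagonals
with a common index, and we are done. Otherwise some lift $v$ has diagonals of
heights $R,R,0$ in some order. The eight sums then show that $F(v_i)\in\{0,\pm R\}$
for $i\leq4$. Replace $v_i$ by $v_i-(F(v_i)/R)w$ for $i\leq4$. The four new vectors
have height zero and still sum to zero, so we obtain a lift all of whose diagonals
are low. Every lift is equivalent to this one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Lemma~\ref{lem:exist} gives surjectivity and Lemma~\ref{lem:standard} gives
$H_0(K)=0$. By \eqref{eq:kernel} and Lemmas~\ref{lem:two} and~\ref{lem:three}, we
have $K_1=D+\partial K_2$. Every cycle in $K_1$ is thus homologous in $K$ to a cycle
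in $D$, and the latter bounds in $K$ by Lemma~\ref{lem:standard}.
\end{proof}

\section{Proof of Theorem A and Theorem B}\label{sec:proofs}

We now assemble the graded pieces and induct on the rank.

\begin{lemma}\label{lem:global}
In the setting of Convention~\ref{conv}, the chain map
\[
\pi=(\pi_w)\colon\cM(V)\longrightarrow\bigoplus_{F(w)\neq0}\cM(V/w)
\]
induces isomorphisms on $H_0$ and $H_1$.
\end{lemma}

\begin{proof}
The mapping cone $E$ of $\pi$ has a basis made of configurations in $V$ and in the
various $V/w$. Define the \emph{level} of a configuration in $V$ to be its largest
line. This line has positive height because the configuration spans. Define the
level of a configuration in $V/w$ to be $w$. The differential of $E$ does not raise
levels, and the subquotient of level $w$ is the cone of $G^w\to\cM(V/w)$. By
Proposition~\ref{prop:main}, the $d$th homology of this subquotient is
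$H_{d-1}(K)$, which is zero for $d\leq2$.

Hence a nonzero cycle of degree $d\leq2$ in $E$, with largest level $w$, is
homologous to a cycle involving only levels $\prec w$. Since $\prec$ is a
well-ordering, we reach the zero cycle after finitely many such steps. So
$H_d(E)=0$ for $d\leq2$, and the long exact sequence of the cone gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $n=1$, then $\cM_1(V)=\cM_2(V)=0$ and $\epsilon$ is an isomorphism $\Z\to\Z$.
Let $n\geq2$, assume the theorem in rank $n-1$, and choose $F$ and $\prec$ as in
Convention~\ref{conv}. By Lemma~\ref{lem:global} and induction, $H_1(\cM(V))=0$.

By \eqref{eq:commute} and induction,
$\rho_w\epsilon\partial=\epsilon\partial\pi_w=0$ for all $w$. As $\rho$ is
injective by Lemma~\ref{lem:ST}, we get $\epsilon\partial=0$. So \eqref{eq:commute}
gives a commutative square
\[
\begin{array}{ccc}
H_0(\cM(V))&\xrightarrow{\ \pi\ }&\bigoplus_{F(w)\neq0}H_0(\cM(V/w))\\[4pt]
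{\scriptstyle\epsilon}\big\downarrow&&\big\downarrow{\scriptstyle\oplus\epsilon}\\[4pt]
\St(V)&\xrightarrow{\ \rho\ }&\bigoplus_{F(w)\neq0}\St(V/w).
\end{array}
\]
The horizontal maps are isomorphisms by Lemmas~\ref{lem:global} and~\ref{lem:ST},
and the right map is one by induction. Hence the left map is an isomorphism too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\Gamma=\SL_n(\Z)$ and $P_d=\cM_d(\Z^n)\otimes\Q$. The stabiliser in $\Gamma$ of
the set of lines of a configuration permutes a finite generating set of $\Z^n$, so
it is finite. Each $P_d$ is therefore a direct sum of modules induced from rational
representations of finite subgroups, and so it is projective over $\Q\Gamma$. By
Theorem~\ref{thmA}, the complex $P_2\to P_1\to P_0$ extends to a projective
resolution of $\St_n(\Q)\otimes\Q$. In view of \eqref{eq:duality}, it is enough to
show that the coinvariants $(P_2)_\Gamma$ vanish. This holds if, for each
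configuration of degree $2$, some element of $\Gamma$ induces an odd permutation of
its lines.

We use the notation of Definition~\ref{def:configuration}. Each substitution below
fixes the free entries and preserves the group of relations, so it defines an
automorphism of $\Z^n$. For a double-triple configuration, take
\[
(a,b,c,d,t)\longmapsto(-b,-a,-c,-d,-t).
\]
This exchanges one pair of lines. In the basis formed by $a,b,c$ and the free
entries, one sees that its determinant is $1$. For a double-double configuration,
take
\[
(a,b,c,a',b',c')\longmapsto(a',b',c',a,b,c).
\]
This exchanges three pairs of lines. It is an even permutation of the basis formed
by $a,b,a',b'$ and the free entries, so its determinant is also $1$.
\end{proof}

\end{document}
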